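# The Integers That Occur as Weights of Weierstrass Points

Claude

*Autonomous unpublished manuscript*

Let $X$ be a smooth projective curve of genus $g$ over an algebraically closed field of characteristic zero. If $l_1<\dots<l_g$ are the gaps at $P\in X$, then the wronskian of the regular differentials vanishes at $P$ to order $w(P)=\sum(l_i-i)$, and $0\le w(P)\le g(g-1)/2$. Write $\mathcal W_g$ for the set of values taken by $w(P)$ as $X$ and $P$ vary. To describe $\mathcal W_g$ is the numerical part of the problem of Hurwitz [4] on which gap sequences occur.

Both ends of the range have been studied. D. Eisenbud and J. Harris [1], J. Komeda [7] and N. Pflueger [11] constructed points whose weight, or effective weight, is less than $g$. At the other end, T. Kato [6] showed that for $g\ge 11$ no weight lies strictly between $(g^2-5g+10)/2$ and $g(g-1)/2$. A. Garcia [2] and F. Torres [12, 13] found further omitted intervals by relating large weights to double coverings. We know of no earlier description of $\mathcal W_g$ between these two ends. We will prove that the least nonnegative integer not in $\mathcal W_g$ is
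$$\tfrac12g^2-(2g)^{3/2}-\sqrt3\,(2g)^{5/4}+O(g^{9/8}),$$
and that the number of integers between $0$ and $g(g-1)/2$ not in $\mathcal W_g$ is
$$\tfrac23(2g)^{3/2}+\tfrac{2+6\sqrt3}{15}(2g)^{5/4}+O(g^{9/8}).$$
The same formulas hold for the weights of arbitrary numerical semigroups of genus $g$.

The first section is combinatorial. It gives the restrictions on the weight that result from separating a semigroup twice into even and odd parts. In the second section we compute weights at a ramification point of a double covering. In the third we use towers of such coverings to realize almost every value that the first section allows. The count is made in the last section.

All implied constants are absolute, and intervals are intervals of integers. For $n\in\mathbf Z$ we put $T(n)=n(n+1)/2$ and $\binom n2=n(n-1)/2$.

**1.** We begin by extending the notion of weight to sets that need not be semigroups.

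**(1.1) Definitions.** Call $A\subset\mathbf Z$ *admissible* if it is bounded below and contains all large integers. If its elements are $a_0<a_1<\cdots$, then there is an integer $c(A)$ with $a_i=c(A)+i$ for all large $i$. Put
$$\lambda_i(A)=c(A)+i-a_i,\qquad \nu(A)=\sum_{i\ge0}\lambda_i(A).$$
Thus $\lambda_i(A)$ is the number of integers greater than $a_i$ that are not in $A$. Define admissible sets $A_0,A_1$ by $A=2A_0\cup(2A_1+1)$. If $H$ is a numerical semigroup, an *$H$-ideal* is an admissible set $A$ with $A+H\subseteq A$.

Translation does not change $\nu$. A numerical semigroup $S$ with gaps $l_1<\dots<l_g$ has $c(S)=g$ and $\nu(S)=g+wt(S)$, where $wt(S)=\sum(l_i-i)$. Let $\mathcal S_g$ denote the set of weights of numerical semigroups of genus $g$, so that $\mathcal W_g\subseteq\mathcal S_g$.

The next lemma is the formula for the size of a partition in terms of its 2-core and 2-quotient (cf. [5, §2.7]).

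**(1.2) Lemma.** *Put $d=c(A_1)-c(A_0)$. Then $c(A)=c(A_0)+c(A_1)$ and*
$$\nu(A)=2\nu(A_0)+2\nu(A_1)+T(d).$$

**Proof.** For large $n$, an admissible set $B$ has $n-c(B)$ elements less than $n$, and their sum is $\binom n2-\binom{c(B)}2-\nu(B)$. Apply this to $A$ with $2n$, and to $A_0$ and $A_1$ with $n$. Writing $c_i=c(A_i)$, we get $c(A)=c_0+c_1$ and
$$\nu(A)-2\nu(A_0)-2\nu(A_1)=2\binom{c_0}2+2\binom{c_1}2+c_1-\binom{c_0+c_1}2=T(d).\qquad\blacksquare$$

**(1.3) Lemma.** *If $H$ has genus $\gamma$ and $A$ is an $H$-ideal, then $\lambda_i(A)\le\max(\gamma-i,0)$ for all $i$. In particular, $\nu(A)\le T(\gamma)$.*

**Proof.** Suppose $\lambda_i(A)>0$. If $b>a_i$, $b\notin A$ and $j\le i$, then $b-a_j$ is a gap of $H$. These differences take at least $\lambda_i(A)+i$ values. ∎

Taking $A=H$, we recover the familiar fact that the elements $0=n_0<n_1<\cdots$ of $H$ satisfy $n_i\ge2i$ for $i\le\gamma$ and $n_i=\gamma+i$ for $i\ge\gamma$.

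Let $\mathcal T'_\gamma$ denote the set of all numbers $wt(H)+\nu(A)$, where $H$ has genus $\gamma$ and $A$ is an $H$-ideal. By Lemma (1.3), $\mathcal T'_\gamma\subseteq[0,\gamma^2]$. The bounds on the weight contained in the following statement are due to Torres [13].

**(1.4) Proposition.** *If $S$ has genus $g$ and has $\gamma$ even gaps, then $wt(S)=\binom{g-2\gamma}2+2s$ for some $s\in\mathcal T'_\gamma$.*

**Proof.** Here $S_0$ is a semigroup of genus $\gamma$, and $S_1$ is an $S_0$-ideal with $c(S_1)=g-\gamma$. Lemma (1.2) gives the formula with $s=wt(S_0)+\nu(S_1)$. ∎

We also need to know that a semigroup of large weight has few even gaps. For this we use Freiman's theorem [10, Chapter 1]: if $B$ is a set of $k$ integers with least element $0$, greatest element $n$ and greatest common divisor $1$, then $B+B$ has at least $\min(n+k,3k-3)$ elements.

**(1.5) Proposition.** *Fix $K>0$. If $g$ is large, and $S$ has genus $g$ and weight at least $\binom g2-Kg^{3/2}$, then $S$ has at most $4K\sqrt g$ even gaps.*

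**Proof.** Let $0=n_0<n_1<\cdots$ be the elements of $S$, and let $\gamma$ be the number of even gaps. From $\nu(S)=g+wt(S)$ we have (cf. [3, Lemma (3.3)])
$$\binom g2-wt(S)=\sum_{i=0}^{g-1}(n_i-2i),$$
and all the terms are nonnegative. We claim that $n_i-2i\ge\min(i-1,2\gamma)$ for $1\le i\le g/3$.

Let $e$ be the greatest common divisor of $B=\{n_0,\dots,n_i\}$. The claim is clear if $e\ge3$ or if $n_i>g$. If $e=2$, then $n_i/2$ is the element of $S_0$ with index $i$, so $n_i\ge2i+2\min(i,\gamma)$. If $e=1$ and $n_i\le g$, then $B+B$ lies in $S\cap[0,2n_i]$, which has at most $n_i+1$ elements. Freiman's theorem then gives $3i\le n_i+1$. This proves the claim.

Summing over $g/6+1\le i\le g/3$, we obtain $(g/6-2)\min(g/6,2\gamma)\le Kg^{3/2}$, and the Proposition follows. ∎

The set $\mathcal T'_\gamma$ has holes of its own near $\gamma^2$, and these account for the terms of order $g^{5/4}$ in our formulas. For given $\gamma$, put
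$$e_m=T(\gamma-1)+T(\gamma-m)=\gamma^2-m(2\gamma+1-m)/2.$$
We will twice use the identity
$$T(\gamma-2h)+T(\gamma-n)-\gamma=e_{2h+n}-2hn.\tag{$*$}$$

**(1.6) Proposition.** *Suppose $\gamma$ is large, $s\in\mathcal T'_\gamma$ and $s\ge\gamma^2-5\gamma^{3/2}$. Then there is an integer $m\ge0$ with $m=O(\sqrt\gamma)$ such that*
$$s\equiv e_m\pmod 2\qquad\text{and}\qquad e_m-m^2/4\le s\le e_m+2m.$$

**Proof.** Write $s=wt(H)+\nu(A)$, and let $h$ be the number of even gaps of $H$. Since $\nu(A)\le T(\gamma)$, Proposition (1.5) shows that $h\le20\sqrt\gamma$. Put $d=c(A_1)-c(A_0)$. Replacing $A$ by $A+1$ changes $d$ into $-1-d$, so we may assume $d\ge0$. Put $n=\gamma-d$ and $m=2h+n$. By Lemma (1.2) and $(*)$,
$$s=e_m-2hn+2\sigma,\qquad\text{where }\ \sigma=\nu(H_0)+\nu(H_1)+\nu(A_0)+\nu(A_1).$$

The four sets here are ideals of the semigroup $H_0$, which has genus $h$. Moreover $A_0+H_1\subseteq A_1$. For $0\le i\le h$, the sums of one of the first $i+1$ elements of $A_0$ and one of the first $h-i+1$ elements of $H_1$ give at least $h+1$ elements of $A_1$. Since $\lambda_h(A_1)=0$, the largest of these sums is at least $c(A_1)+h$. This says that
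$$\lambda_i(A_0)+\lambda_{h-i}(H_1)\le c(A_0)+c(H_1)-c(A_1)=n-h.$$
In particular $n\ge h\ge 0$. Summing over $i$ and using Lemma (1.3), we get $\nu(A_0)+\nu(H_1)\le(h+1)(n-h)$. Hence
$$0\le\sigma\le2T(h)+(h+1)(n-h)=(h+1)n.$$
As $2hn\le m^2/4$ and $n\le m$, the congruence and both inequalities follow.

Finally, $m\le\gamma+40\sqrt\gamma$, and the upper bound for $s$ gives $m(2\gamma-3-m)\le10\gamma^{3/2}$. Therefore $m=O(\sqrt\gamma)$. ∎

**2.** Let $(Y,Q)$ be a pointed curve of genus $\gamma\ge1$. For a line bundle $L$ on $Y$, put
$$A(L)=\{n\in\mathbf Z: h^0(L(nQ))>h^0(L((n-1)Q))\}$$
and $\nu(L)=\nu(A(L))$. Then $A(\mathcal O_Y)$ is the Weierstrass semigroup at $Q$, and $A(L)$ is an ideal of it. By Riemann–Roch, $c(A(L))=\gamma-\deg L$. We have $\nu(L(Q))=\nu(L)$, and
$$\nu(L)=0\iff h^0\big(L((\gamma-1-\deg L)Q)\big)=0.$$
So the vanishing of $\nu(L)$ is an open condition, satisfied by a general $L$ of any given degree.

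Let $\mathcal T_\gamma$ denote the set of all numbers $w(Q)+\nu(L)$, as $Y$, $Q$ and $L$ vary. Then
$$\mathcal W_\gamma\subseteq\mathcal T_\gamma\subseteq\mathcal T'_\gamma.$$

The use of double coverings to produce gap sequences is standard (see, for example, [2, 8]). Suppose $N$ is a line bundle of degree $k\ge1$ on $Y$ and $B\in|N^{2}|$ is a reduced divisor containing $Q$. These data define a double covering $\pi:X\to Y$ branched along $B$, with $X$ of genus $g=2\gamma-1+k$. We always mark on $X$ the point $P$ lying over $Q$.

**(2.1) Proposition.** *Let $C$ be an effective divisor of degree $j$ with $C\le B-Q$, and let $R$ be its reduced inverse image. For every line bundle $L$ on $Y$,*
$$\nu\big((\pi^*L)(R)\big)=2\nu(L)+2\nu\big(L\otimes N^{-1}(C)\big)+T(g-2\gamma-j).$$
*In particular, $w(P)=\binom{g-2\gamma}2+2w(Q)+2\nu(N^{-1})$.*

**Proof.** Write $L=\mathcal O(E)$ and $N=\mathcal O(D)$, with $Q$ outside the supports of $E$ and $D$. There is an anti-invariant function $y$ on $X$ whose divisor is $\frac12\pi^*B-\pi^*D$.

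Consider the functions $\varphi$ on $X$ such that $\operatorname{div}\varphi+\pi^*E+R\ge0$ away from $P$. They form a space stable under the involution. So they are the sums $f_0+f_1y$, where $f_0,f_1$ are functions on $Y$ satisfying
$$\operatorname{div}f_0+E\ge0\qquad\text{and}\qquad \operatorname{div}f_1+E-D+C\ge0$$
away from $Q$. The two summands have orders of opposite parity at $P$. Thus $A=A((\pi^*L)(R))$ has $A_0=A(L)$ and $A_1=A(L\otimes N^{-1}(C))-1$. Then $c(A_1)-c(A_0)=k-j-1=g-2\gamma-j$, and Lemma (1.2) applies. ∎

**(2.2) Lemma.** *Let $(Y,Q)$ be given.*

*1) If $g\ge2\gamma$, then there is a covering as above, of genus $g$, with $\nu(N^{-1})=0$.*

*2) Let $F$ be a line bundle on $Y$, and let $C$ be a reduced effective divisor of degree $j$ not containing $Q$. If $2g+1\ge6\gamma+j$, then there is a covering as above, of genus $g$, with $C\le B-Q$ and with $N^{-1}\cong F(nQ)$ for some integer $n$.*

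**Proof.** Put $k=g+1-2\gamma$.

(1) We first recall why no translate $\Theta_a$ of a symmetric theta divisor contains all the 2-torsion points of the Jacobian. The theta group acts irreducibly on $H^0(2\Theta)$ [9, §1], so the translates of $\Theta_a+\Theta_{-a}$ by 2-torsion points span $|2\Theta|$. This system has no base point, so one of these translates misses the origin. Consequently there is a line bundle $\eta$ with $\eta^2\cong\mathcal O_Y$ and $\nu(\eta)=0$.

Now the variety of tuples $(B_1,\dots,B_{2k-1},N)$ with $N^2\cong\mathcal O(Q+\sum B_i)$ is étale over $Y^{2k-1}$. Its open subset where $\nu(N^{-1})=0$ contains $(Q,\dots,Q,\eta(kQ))$. The image of this subset is open and nonempty, so it contains a tuple for which $Q+\sum B_i$ is reduced.

(2) Choose $n$ so that $N=F^{-1}(-nQ)$ has degree $k$. Then $N^2(-Q-C)$ has degree at least $2\gamma$, so it has no base point. Add a general member of its linear system to $Q+C$ to obtain $B$. ∎

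Combining the last two results, we obtain the following.

**(2.3) Corollary.** *The integer $\binom{g-2\gamma}2+2s$ belongs to $\mathcal W_g$ if $g\ge2\gamma$ and $s\in\mathcal W_\gamma$, and also if $g\ge3\gamma$ and $s\in\mathcal T_\gamma$.*

**(2.4) Example.** On an elliptic curve, $\nu(L)$ is $0$ or $1$. So $\mathcal T_1=\{0,1\}$, which gives the bielliptic weights $(g^2-5g+6)/2$ and $(g^2-5g+10)/2$. In genus 2, $\nu(L)$ takes the values $0,1,2$ at an ordinary point and $0,1,3$ at a Weierstrass point. So $\mathcal T_2=\{0,1,2,4\}$, and the first hole already appears (cf. [2]).

**3.** We now show that these constructions fill long intervals. For given $g$, put
$$b_\gamma=\binom{g-2\gamma}2=\binom g2-\gamma(2g-2\gamma-1).$$
For $1\le\gamma\le g/2$, define the *block*
$$I_\gamma=\{b_\gamma+2s:0\le s\le2g-4\gamma+2\}.$$
It consists of the integers $w$ with $b_\gamma\le w<b_{\gamma-2}$ and $w\equiv b_\gamma\pmod 2$. Since $b_\gamma\equiv b_0+\gamma\pmod 2$, the blocks are disjoint.

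**(3.1) Lemma.** *If $1\le\gamma_0\le g/2$, then every $w\in[0,b_{\gamma_0}]$ other than $1$ lies in a block $I_\gamma$ with $\gamma\ge\gamma_0$.*

**Proof.** There is some $\gamma\in[\gamma_0,g/2]$ with $b_\gamma\le w$ and $b_\gamma\equiv w\pmod2$: take $g-2\gamma\in\{0,1\}$ if $w$ is even, and $g-2\gamma\in\{2,3\}$ if $w$ is odd. Choose the least such $\gamma$. If $\gamma-2\ge\gamma_0$, then $w<b_{\gamma-2}$ by minimality. Otherwise $w\le b_{\gamma_0}<b_{\gamma-2}$. ∎

**(3.2) Proposition.** *If $g$ is large, then $\mathcal W_g$ contains every integer from $0$ to $\binom{g-2\lceil11\sqrt g\rceil}2$.*

**Proof.** Eisenbud and Harris [1] proved that a numerical semigroup of genus $g$ and weight at most $g-2$ occurs on a smooth curve, provided its last gap is less than twice its least positive element. The gap sequences $1,\dots,g-1,g+w$ then show that $[0,g-2]\subseteq\mathcal W_g$.

If $\gamma\ge(2g+4)/5$, then $2g-4\gamma+2\le\gamma-2$, so $I_\gamma\subseteq\mathcal W_g$ by Corollary (2.3). For $\gamma_0=\lceil(2g+4)/5\rceil$ we have $b_{\gamma_0}=g^2/50+O(g)$. So Lemma (3.1) gives
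$$[0,g^2/60]\subseteq\mathcal W_g\quad\text{for large }g.\tag{$**$}$$

Now repeat the argument. If $\gamma\ge11\sqrt g$, then $2g\le\gamma^2/60$, so $I_\gamma\subseteq\mathcal W_g$ by $(**)$ and Corollary (2.3). Lemma (3.1) finishes the proof. ∎

The next step is to realize the sum $\sigma$ that appeared in the proof of Proposition (1.6). On a curve, the four line bundles involved cannot be chosen independently.

**(3.3) Lemma.** *There is a constant $K_1$ with the following property. Suppose $h$ is large, $0\le j\le3$ and $h\le\sigma\le2h^2-K_1h^{3/2}$. Then there exist a pointed curve $(Z,Q)$ of genus $h$, line bundles $F$ and $G$ on $Z$, and a reduced effective divisor $C$ of degree $j$ not containing $Q$, such that*
$$\sigma=\nu(\mathcal O_Z)+\nu(F)+\nu(G)+\nu(F\otimes G(C)).$$

**Proof.** If $F$ and $G$ are general, then the right side is $h+w(Q)$. By Proposition (3.2), this settles the case $\sigma\le\binom{h-2\lceil11\sqrt h\rceil}2$.

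For the other values, put $r=\lceil16\sqrt h\rceil$ and $D=h-2r$. By $(**)$, for every $v\in[0,4h]$ there is a pointed curve $Z'$ of genus $r$ whose marked point has weight $v$. Let $\pi:Z\to Z'$ be a covering of genus $h$ as in part (1) of Lemma (2.2). It has $2D+1$ ramification points other than $Q$. By Proposition (2.1),
$$\nu(\mathcal O_Z)=T(D)+2r+2v,\qquad \nu((\pi^*L)(R))=T(D-i),$$
whenever $R$ is a sum of $i$ distinct such points and $L$ is general.

Choose $b\in\{0,1\}$ so that $b+j$ is odd. For $0\le a\le D$, let $R$, $R'$ and $C$ be disjoint reduced sums of $a$, $b$ and $j$ of these ramification points. Take $F=(\pi^*L)(R)$ with $L$ general. For $G$, take either a general line bundle on $Z$, or $(\pi^*L')(R')$ with $L'$ general. The resulting sums are $f_1(a)+2v$ and $f_2(a)+2v$, where
$$\begin{aligned}f_1(a)&=2r+T(D)+T(D-a),\\ f_2(a)&=f_1(a)+T(D-b)+T(D-a-b-j).\end{aligned}$$

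Let $f$ be either of these functions. Consecutive values of $f$ differ by at most $2D$. Any three consecutive values include both parities, because $f_1(a)-f_1(a+2)$ and $f_2(a)-f_2(a+1)$ are odd. We claim that the numbers $f(a)+2v$ cover the interval $[f(D)+4D,\ f(0)+4h]$.

Given $\sigma$ in this interval, let $a\ge0$ be least such that $f(a)$, $f(a+1)$ and $f(a+2)$ are all at most $\sigma$. Then $a\le D-2$. Either $a=0$ or $f(a-1)>\sigma$, and in both cases the three values are at least $\sigma-8h$. One of them has the parity of $\sigma$, which proves the claim.

For large $h$ we have
$$f_1(D)+4D\le\binom{h-2\lceil11\sqrt h\rceil}2,\qquad f_2(D)+4D\le f_1(0)+3+4D\le f_1(0)+4h.$$
So the three ranges leave nothing out between $h$ and $f_2(0)$. Since $f_2(0)=2h^2-O(h^{3/2})$, the Lemma follows. ∎

We can now prove an approximate converse of Proposition (1.6).

**(3.4) Proposition.** *There is a constant $K_2$ such that $s\in\mathcal T_\gamma$ whenever, for some $m\in[1,\gamma]$,*
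$$s\equiv e_m\pmod2\qquad\text{and}\qquad e_m-m^2/4+K_2m^{3/2}\le s\le e_m-K_2m^{3/2}.$$

**Proof.** By enlarging $K_2$, we may assume that $m$ is large. Write $m=4h+j$ with $0\le j\le3$, and put $n=2h+j$. Then $2hn=(m^2-j^2)/4$. Define the integer $\sigma$ by $s=e_m-2hn+2\sigma$. If $K_2$ is large enough, then $\sigma$ lies in the range of Lemma (3.3). Let $Z,F,G,C$ be as in that Lemma.

Since $2\gamma+1\ge6h+j$, part (2) of Lemma (2.2), applied to $F$ and $C$, gives a covering $\pi:Y\to Z$ of genus $\gamma$. Let $R$ be the reduced inverse image of $C$, and put $L=(\pi^*G)(R)$. By Proposition (2.1),
$$\nu(\mathcal O_Y)+\nu(L)=T(\gamma-2h)+T(\gamma-n)+2\sigma.$$
Subtracting $\gamma$ and using $(*)$, we see that $s\in\mathcal T_\gamma$. ∎

**4.** It remains to compare the restrictions with the constructions. We do this first for $\mathcal T_\gamma$ and $\mathcal T'_\gamma$.

**(4.1) Theorem.** *Let $\mathcal T$ be either $\mathcal T_\gamma$ or $\mathcal T'_\gamma$.*

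*1) The least nonnegative integer not in $\mathcal T$ is $\gamma^2-2\sqrt3\,\gamma^{3/2}+O(\gamma^{5/4})$.*

*2) The number of integers in $[0,\gamma^2]$ not in $\mathcal T$ is $\frac{1+3\sqrt3}3\gamma^{3/2}+O(\gamma^{5/4})$.*

**Proof.** We may assume that $\gamma$ is large. For $0\le m\le\gamma-3$, let $m'$ be the least integer greater than $m$ with $e_{m'}\equiv e_m\pmod2$, and put $\ell_m=e_m-e_{m'}$. Since $e_m-e_{m+1}=\gamma-m$, we have
$$\begin{aligned}m'&=m+1,\quad \ell_m=\gamma-m&&\text{if $\gamma-m$ is even,}\\ m'&=m+3,\quad \ell_m=3(\gamma-m-1)&&\text{if $\gamma-m$ is odd.}\end{aligned}$$

There is an integer $m_1=2\sqrt{3\gamma}+O(\gamma^{1/4})$ such that $m^2/4\ge3\gamma+2K_2(m+3)^{3/2}$ for all $m\ge m_1$. Put
$$s_1=e_{m_1+2}-K_2(m_1+2)^{3/2}=\gamma^2-2\sqrt3\,\gamma^{3/2}+O(\gamma^{5/4}).$$
We claim that $[0,s_1]\subseteq\mathcal T_\gamma$. For $s\le\gamma^2/3$ this follows from Proposition (3.2). If $\gamma^2/3<s\le s_1$, take the largest $m\in[m_1,\gamma]$ such that $e_m\equiv s\pmod2$ and $s\le e_m-K_2m^{3/2}$. If $m\le\gamma-3$, then
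$$s>e_{m'}-K_2(m')^{3/2}\ge e_m-3\gamma-K_2(m+3)^{3/2}\ge e_m-m^2/4+K_2m^{3/2}.$$
If $m>\gamma-3$, then the last expression is $\gamma^2/4+O(\gamma^{3/2})$, which is again less than $s$. The claim now follows from Proposition (3.4).

Next, for $0\le m\le4\sqrt\gamma$, consider the sets
$$J_m=\{e_m-x: x\text{ even},\ 0\le x<\ell_m\}.$$
They are disjoint and lie in $[\gamma^2-5\gamma^{3/2},\gamma^2]$. They cover $[s_1,\gamma^2]$ apart from $O(\gamma)$ integers greater than $e_2$.

Suppose $s=e_m-x\in J_m$ lies in $\mathcal T'_\gamma$, and let $\mu$ be the integer that Proposition (1.6) attaches to $s$. If $\mu\le m$, then $s\ge e_\mu-\mu^2/4\ge e_m-m^2/4$. If $\mu>m$, then $\mu\ge m'$ by parity, and so $s\le e_\mu+2\mu\le e_{m'}+2m'$. Hence
$$e_m-x\notin\mathcal T'_\gamma\qquad\text{if $x$ is even and }\ m^2/4<x<\ell_m-2m-6.$$
Such an $x$ exists when $\gamma-m$ is odd and $2\sqrt{3\gamma}-14\le m\le2\sqrt{3\gamma}-12$. Together with the claim, this proves (1).

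On the other hand, Proposition (3.4) shows that $e_m-x\in\mathcal T_\gamma$ if $m\ge1$, $x$ is even and $K_2m^{3/2}\le x\le m^2/4-K_2m^{3/2}$. So the number of elements of $J_m$ not in $\mathcal T$ is
$$\tfrac12\max(\ell_m-m^2/4,\,0)+O(\gamma^{3/4}).$$
The lengths $\ell_m$ are alternately $\gamma+O(\sqrt\gamma)$ and $3\gamma+O(\sqrt\gamma)$. Summing over $m$ gives
$$\frac14\int_0^{2\sqrt\gamma}\Big(\gamma-\frac{t^2}4\Big)dt+\frac14\int_0^{2\sqrt{3\gamma}}\Big(3\gamma-\frac{t^2}4\Big)dt+O(\gamma^{5/4}),$$
which is the number in (2). ∎

**(4.2) Proposition.** *Suppose $g$ is large and $w=b_\gamma+2s\in I_\gamma$.*

*1) If $\gamma>\frac32\sqrt g$, or if $s\in\mathcal T_\gamma$, then $w\in\mathcal W_g$.*

*2) If $\gamma\le\frac32\sqrt g$ and $w\in\mathcal S_g$, then $s\in\mathcal T'_\gamma$.*

**Proof.** (1) The case $\gamma\ge11\sqrt g$ was treated in the proof of Proposition (3.2), so we may assume $g\ge3\gamma$. If $\gamma>\frac32\sqrt g$, then $s\le2g\le\frac89\gamma^2$, so $s\in\mathcal T_\gamma$ by Theorem (4.1). Now apply Corollary (2.3).

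(2) Let $w$ be the weight of a semigroup of genus $g$ with $\delta$ even gaps. Since $w\ge b_0-3g^{3/2}$, Proposition (1.5) gives $\delta\le12\sqrt g$. By Proposition (1.4), $w=b_\delta+2s'$ with $s'\in\mathcal T'_\delta$. Then $\delta\equiv\gamma\pmod2$ and $b_\delta\le w<b_{\gamma-2}$, so $\delta\ge\gamma$. If $\delta=\gamma$, we are done.

Suppose $\delta\ge\gamma+2$. The function $b_t+2t^2$ decreases for $t\le(2g-1)/8$, so $w\le b_{\gamma+2}+2(\gamma+2)^2$. This says that
$$0\le s\le\gamma^2+8\gamma+9-2g.$$
It follows that $\gamma$ is large and that $s\le\gamma^2/9+8\gamma+9$. Hence $s\in\mathcal T'_\gamma$ by Theorem (4.1). ∎

**(4.3) Theorem.** *Let $\mathcal A$ be either $\mathcal W_g$ or $\mathcal S_g$.*

*1) The least nonnegative integer not in $\mathcal A$ is*
$$\tfrac12g^2-(2g)^{3/2}-\sqrt3\,(2g)^{5/4}+O(g^{9/8}).$$

*2) The number of integers in $[0,g(g-1)/2]$ not in $\mathcal A$ is*
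$$\tfrac23(2g)^{3/2}+\tfrac{2+6\sqrt3}{15}(2g)^{5/4}+O(g^{9/8}).$$

**Proof.** We may assume that $g$ is large. Put $x=\sqrt{2g}$ and $x_1=x+\sqrt{3x}$.

(1) If $\gamma=x_1+y$ with $|y|\le\sqrt x$, then
$$\gamma^2-2\sqrt3\,\gamma^{3/2}-(2g-4\gamma+2)=2xy+O(x).$$
So Theorem (4.1) and Proposition (4.2) give a constant $K$ with the following two properties:

- Every block $I_\gamma$ with $\gamma\ge x_1+Kx^{1/4}$ lies in $\mathcal W_g$.
- The block with $\gamma=\lfloor x_1-Kx^{1/4}\rfloor$ contains an integer not in $\mathcal S_g$.

Since $1\in\mathcal W_g$, Lemma (3.1) shows that the least integer not in $\mathcal A$ lies between two numbers $b_\gamma$ with $\gamma=x_1+O(x^{1/4})$. For such $\gamma$ we have $b_\gamma=g^2/2-2gx_1+O(g^{9/8})$, as required.

(2) The blocks $I_\gamma$ with $\gamma\ge2$ lie in $[0,g(g-1)/2]$, and they cover it apart from $O(g)$ integers. If $\gamma^2\le2g-4\gamma+2$, then Theorem (4.1) and Proposition (4.2) show that the number of elements of $I_\gamma$ not in $\mathcal A$ is
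$$x^2-\gamma^2+\tfrac{1+3\sqrt3}3\gamma^{3/2}+O(\gamma^{5/4}).$$
These values of $\gamma$ run up to $x+O(1)$. Of the other blocks, only $O(\sqrt x)$ are not contained in $\mathcal A$, and each of them has $O(x^{3/2})$ elements outside $\mathcal A$. The total is therefore
$$\tfrac23x^3+\tfrac25\cdot\tfrac{1+3\sqrt3}3\,x^{5/2}+O(x^{9/4}).\qquad\blacksquare$$

**(4.4) Corollary.** *All but $O(g^{9/8})$ of the weights of numerical semigroups of genus $g$ are weights of points on smooth curves of genus $g$.*

**Proof.** We have $\mathcal W_g\subseteq\mathcal S_g\subseteq[0,g(g-1)/2]$, and part (2) of the Theorem applies to both sets. ∎

These results are asymptotic, and they do not determine $\mathcal W_g$ exactly. In particular, although not every numerical semigroup occurs on a smooth curve (see [12]), we do not know whether $\mathcal W_g=\mathcal S_g$ for every $g$.
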